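\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title{Transmission eigenvalues do not determine a smooth isotropic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that uniqueness fails in the inverse spectral problem for the interior transmission eigenvalues. Arbitrarily close to every radial medium in a disk, there are two smooth isotropic media which have the same transmission eigenvalues, real and complex, with the same multiplicities, and which are not related by any change of variables. Their scattering poles also coincide, and so do their Steklov and far field eigenvalues at every frequency. Explicit anisotropic pairs with these properties are found near every axially symmetric medium in every dimension $d\geq 2$. For $d\geq3$ the eigenvalues do not determine even the travel time metric.
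\end{abstract}

\section{Introduction}

The interior transmission problem goes back to Kirsch \cite{K} and to Colton and Monk \cite{CM}. For a medium given by a matrix $A(x)$ and a function $n(x)$ in a bounded domain $\mathcal O$, its direct spectral theory is by now well developed. Lakshtanov and Vainberg \cite{LV} proved that the eigenvalues are discrete under conditions on the boundary values of $A$ and $n$ alone. In the plane these conditions are $\det A\neq1$ and $(\nu\cdot A\nu)n\neq1$, where $\nu$ is the unit normal. Under conditions of the same kind, the Weyl law holds and the generalized eigenfunctions are complete \cite{NN}.

Much of the interest in these eigenvalues comes from the inverse problem. The real ones can be extracted from far field data \cite{CCH} and are used as a signature of the medium, see \cite{CH}. Other spectra, such as the Steklov eigenvalues \cite{CCMM}, have been proposed for the same purpose. The basic question is whether the signature identifies the medium. For spherically stratified media with $A=I$ there are several uniqueness theorems \cite{MP,CCG,AGP}, see also the recent survey \cite{CV}. Uniqueness may fail if one retains only the eigenvalues with radial eigenfunctions \cite{BYY}. For the full spectrum, two ambiguities are well known, see \cite{CVX}. A change of variables which fixes the boundary does not affect the eigenvalues. Also, for the constant media $A=\gamma I$, $n=\gamma\neq 1$, the problem splits into the Dirichlet and Neumann problems, which do not contain $\gamma$. Neither fact says whether an ordinary medium, for example a slightly inhomogeneous disk, is determined up to a change of variables.

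We show that in general it is not. Our main result, Theorem \ref{main}, concerns isotropic media $A=a(x)I$ in a disk. It states that every $C^\infty$ neighborhood of every radial medium contains two inequivalent isotropic media whose transmission problems are unitarily equivalent. They differ from the radial medium only in a small disk, so the conditions of \cite{LV} are inherited. The two media have the same sound speed and different densities. Adding the scattering poles, the Steklov eigenvalues or the eigenvalues of the far field operator to the data does not restore uniqueness (Corollary \ref{cor}). Theorems \ref{axial} and \ref{speed} give anisotropic examples, including examples in three dimensions. We do not settle the narrower problem in which $A\equiv I$ is known in advance, nor the isotropic problem for $d\geq3$.

The closest earlier examples come from spectral geometry. Gordon and Perry \cite{GP} found compactly supported perturbations of the Euclidean metric with the same scattering phase in dimensions $d\geq8$, and Gordon and Schueth \cite{GS} found isospectral potentials on balls and spheres of high dimension. Two-dimensional isophasal surfaces were obtained by Sunada's method in \cite{BP}. As in the torus action method of \cite{GP,GS}, our intertwining operator acts separately on each angular mode.

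The proof has two parts. The first is algebraic and produces an isospectral pair from one arbitrary function. It combines the commutation idea behind the Darboux transformation \cite{D} with the flipping of complex zeros familiar from phase retrieval \cite{W}. The resulting media are anisotropic in the angular direction, like the second example in \cite{LV}. In the second part the arbitrary function is chosen so that a compactly supported change of variables removes the anisotropy. This imposes infinitely many nonlinear conditions. We satisfy them by a quadratically convergent iteration, in the spirit of \cite{M}, which places each correction in a new annulus.

\section{Main results}

Let $\mathcal O\subset\mathbb R^d$, $d\geq2$, be a bounded domain with smooth boundary. A \textit{medium} is a pair $(A,n)$, smooth in $\overline{\mathcal O}$, where $A$ is a real symmetric positive definite matrix and $n>0$. A number $k\in\mathbb C$ is a \textit{transmission eigenvalue} if there are $u,v\in H^2(\mathcal O)$, not both zero, such that
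\begin{equation}\label{eq}
\Delta u+k^2u=0,\qquad \nabla\cdot A\nabla v+k^2nv=0\quad\text{in }\mathcal O,
\end{equation}
\begin{equation}\label{bc}
u=v,\qquad \nu\cdot\nabla u=\nu\cdot A\nabla v\quad\text{on }\partial\mathcal O .
\end{equation}
Equivalently, $k^2$ is an eigenvalue of the operator
$$
P_{A,n}(u,v)=(-\Delta u,\,-n^{-1}\nabla\cdot A\nabla v)
$$
in $L^2(\mathcal O)\times L^2(\mathcal O,n\,dx)$, defined on the pairs in $H^2\times H^2$ which satisfy (\ref{bc}).

\begin{definition}
Two media are isospectral if their operators $P_{A,n}$ are unitarily equivalent.
\end{definition}

Isospectral media have the same transmission eigenvalues, with the same geometric and algebraic multiplicities.

\begin{definition}
Two media are equivalent if one is the image of the other under a diffeomorphism $\Phi$ of $\overline{\mathcal O}$, where the image of $(A,n)$ is
$$
\Phi_*A=\frac{D\Phi\, A\,D\Phi^t}{|\det D\Phi|}\circ\Phi^{-1},\qquad \Phi_*n=\frac{n}{|\det D\Phi|}\circ\Phi^{-1}.
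$$
\end{definition}

We put no condition on $\Phi$ at the boundary, so rotations and reflections of $\mathcal O$ are allowed. If $\Phi$ is the identity near $\partial\mathcal O$, the map $(u,v)\mapsto(u,v\circ\Phi^{-1})$ shows that a medium and its image are isospectral.

To distinguish between media we use the integral
$$
\mathcal I(A,n)=\int_{\mathcal O}\rho\,dx,\qquad \rho=n^{(d+2)/4}(\det A)^{-1/4}.
$$
Passing to the image multiplies $\det A$ by $|\det D\Phi|^{2-d}$, and hence $\rho$ by $|\det D\Phi|^{-1}$. Therefore equivalent media have the same $\mathcal I$.

Let $R_\tau$ be the rotation by the angle $\tau$ in the $(x_1,x_2)$-plane. We call a medium \textit{axially symmetric} if $\mathcal O$ and $(A,n)$ are invariant under all $R_\tau$. The letter $K$ denotes both the column vector $(-x_2,x_1,0,\dots,0)^t$ and the operator $x_1\partial_2-x_2\partial_1$. Put
$$
L=\nabla\cdot A\nabla,\qquad \kappa=K\cdot A^{-1}K .
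$$

\begin{proposition}\label{pair}
Let $(A,n)$ be axially symmetric. Let $b$ and $\psi$ be real functions such that $b,\ \psi-1\in C_0^\infty(\mathcal O)$ and
\begin{equation}\label{psi}
L\psi=b\,(\psi-K^2\psi).
\end{equation}
Suppose that $h_\pm=\psi\pm K\psi>0$ and $A+bKK^t>0$. Then the media
\begin{equation}\label{media}
A_\pm=h_\pm^2\,(A+bKK^t),\qquad n_\pm=h_\pm^2\,n
\end{equation}
are isospectral, and
\begin{equation}\label{diff}
\mathcal I(A_+,n_+)-\mathcal I(A_-,n_-)=2\int_{\mathcal O}\rho\,(1+\kappa b)^{-1/4}\,K\psi\,dx .
\end{equation}
\end{proposition}

\textbf{Proof.} The operators $1\pm K$ are invertible on $C^\infty(\overline{\mathcal O})$, with
$$
(1\pm K)^{-1}v=\int_0^\infty e^{-\tau}\,v\circ R_{\mp\tau}\,d\tau .
$$
Put
$$
U=(1-K)(1+K)^{-1}=2(1+K)^{-1}-1 .
$$
By the integral formula, $U$ and $U^{-1}=2(1-K)^{-1}-1$ are bounded in $H^2(\mathcal O)$. They commute with $\Delta$, with $L$, with multiplication by $n$, and with the boundary operators in (\ref{bc}). The operator $U$ multiplies the $j$-th angular Fourier mode by $(1-ij)/(1+ij)$. Hence it is unitary in $L^2(\mathcal O)$ and in $L^2(\mathcal O,n\,dx)$.

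Regarding $b$ as a multiplication operator, define
$$
H_\pm=L-(1\pm K)\,b\,(1\mp K),\qquad H=L-b\,(1-K^2).
$$
Since $L$ commutes with $K$,
\begin{equation}\label{comm}
H_\pm(1\pm K)=(1\pm K)H .
\end{equation}
This has two consequences. First, $UH_+=H_-U$. Second, $H_\pm h_\pm=0$, because (\ref{psi}) says that $H\psi=0$.

The field $K$ is divergence free, so
$$
H_\pm=\nabla\cdot(A+bKK^t)\nabla-V_\pm,\qquad V_\pm=b\pm K\cdot\nabla b .
$$
Together with $H_\pm h_\pm=0$, this gives $h_\pm H_\pm(h_\pm v)=\nabla\cdot A_\pm\nabla v$, that is,
$$
n_\pm^{-1}\nabla\cdot A_\pm\nabla=h_\pm^{-1}\,(n^{-1}H_\pm)\,h_\pm .
$$
Thus $T=h_-^{-1}Uh_+$ intertwines the two operators on the left. It is unitary from $L^2(\mathcal O,n_+dx)$ onto $L^2(\mathcal O,n_-dx)$, and it is an isomorphism of $H^2(\mathcal O)$. In a rotation invariant neighborhood of $\partial\mathcal O$ we have $h_\pm=1$ and $A_\pm=A$, and therefore $Tv=Uv$ there. It follows that $(u,v)\mapsto(Uu,Tv)$ maps the domain of $P_{A_+,n_+}$ onto that of $P_{A_-,n_-}$ and intertwines these operators.

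Finally, $\det A_\pm=h_\pm^{2d}(1+\kappa b)\det A$. The integrand of $\mathcal I(A_\pm,n_\pm)$ is therefore $h_\pm\rho\,(1+\kappa b)^{-1/4}$, which gives (\ref{diff}). \qed

\begin{theorem}\label{axial}
Let $(A,n)$ be axially symmetric, and let $\mathcal O'\subset\mathcal O$ be a nonempty open set. There are media $(A^\varepsilon_\pm,n^\varepsilon_\pm)$, equal to $(A,n)$ outside $\mathcal O'$ and tending to $(A,n)$ in $C^\infty(\overline{\mathcal O})$ as $\varepsilon\to0$, which are isospectral and not equivalent for each small $\varepsilon\neq0$.
\end{theorem}

\textbf{Proof.} For a real $\phi\in C_0^\infty(\mathcal O')$ and small $\varepsilon$, Proposition \ref{pair} applies to
$$
\psi=1+\varepsilon\phi,\qquad b=\frac{\varepsilon L\phi}{1+\varepsilon(\phi-K^2\phi)} .
$$
The right side of (\ref{diff}) is analytic in $\varepsilon$. Since $(1+x)^{-1/4}=1-\frac14x+\frac5{32}x^2+\dots$, the coefficient of $\varepsilon^3$ is
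$$
c(\phi)=\frac1{16}\int_{\mathcal O}\rho\kappa\,(K\phi)(L\phi)\,\big[\,5\kappa L\phi+8\phi-8K^2\phi\,\big]\,dx .
$$
It suffices to find $\phi$ with $c(\phi)\neq0$.

Take $x^0\in\mathcal O'$ with $K(x^0)\neq0$. Choose affine coordinates $y=(y_1,y')$ centered at $x^0$ in which, at that point, the principal part of $L$ is $\Delta_y$ and $K=\sqrt\kappa\,\partial_{y_1}$. For $\phi=\chi(y/\delta)$, $\chi\in C_0^\infty(\mathbb R^d)$, the limit of $\delta^{5-d}c(\phi)$ as $\delta\to0$ is a positive multiple of
$$
\int\chi_{y_1}\,\Delta\chi\,(5\Delta\chi-8\chi_{y_1y_1})\,dy .
$$
Let $\chi=g(y_1)\xi(\eta y')$, where $\xi\geq0$ is a bump function. Multiplied by $\eta^{d-1}$, the last integral tends to $-3\int g'(g'')^2\int\xi^3$ as $\eta\to0$. Finally, take a nonzero $g_0\geq0$ in $C_0^\infty(1,2)$ and define $g\in C_0^\infty(\mathbb R)$ by $g'(s)=g_0(s)-2g_0(2s)$. Then $\int g'(g'')^2=-15\int g_0(g_0')^2\neq0$. \qed

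\medskip
\textbf{Remarks.} 1. Any $\phi$ outside the zero set of the cubic form $c$ will do. Thus the pairs depend on an arbitrary function of $d$ variables.

2. The media (\ref{media}) have a common travel time metric $n_\pm A_\pm^{-1}$. The next theorem shows that this metric is not determined either when $d\geq3$, even if $n$ is known.

\begin{theorem}\label{speed}
Let $\mathcal O$ be the unit ball in $\mathbb R^d$, $d\geq3$, and let $(aI,n)$ be a medium with radial $a$ and $n$. There is a real symmetric matrix $B\in C_0^\infty(\mathcal O)$ such that, for small $\varepsilon\neq0$, the media $(aI\pm\varepsilon B,\,n)$ are isospectral and their travel time metrics are not isometric. In particular, the media are not equivalent.
\end{theorem}

\textbf{Proof.} Let $e$ be a unit vector and $W\neq0$ a skew-symmetric matrix with $We=0$. On the unit sphere $S$, the vector field $Y=(e\cdot\omega)^2\,W\omega$ is divergence free. Hence $[\Delta_S,Y]$ is a real symmetric second order operator which annihilates constants. Computing its principal part, we obtain
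$$
[\Delta_S,Y]={\rm div}_S\,B_{e,W}\nabla_S,\qquad
B_{e,W}=2(e\cdot\omega)\big(e'\otimes W\omega+W\omega\otimes e'\big),
$$
where $e'=e-(e\cdot\omega)\omega$. The operator $Y$ takes spherical harmonics of degree $l$ to sums of harmonics of degrees $l-2,\,l,\,l+2$, and the middle term drops out of the commutator. So $[\Delta_S,Y]$ anticommutes with the operator $U$ which multiplies the harmonics of degree $l$ by $i^l$.

Let $B_1,\dots,B_N$ be a basis of the finite-dimensional span of all the $B_{e,W}$. Put $B=\sum\chi_j(|x|)B_j(x/|x|)$, where the $\chi_j\in C_0^\infty(0,1)$ are nonzero and have disjoint supports. Acting in the angular variables, $U$ is unitary in $L^2(\mathcal O)$, in $L^2(\mathcal O,n\,dx)$, and in $H^2(\mathcal O)$ with a rotation invariant norm. It commutes with $\Delta$, $\nabla\cdot a\nabla$, $n$ and the boundary operators, and it anticommutes with $\nabla\cdot B\nabla$. This proves isospectrality.

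An isometry between the two metrics coincides on $S$ with an orthogonal map $R$. Since $Bx=0$, the radii are normal geodesics of both metrics, with the same arc length. So the isometry equals $R$ everywhere. Then $R_*B_j=-B_j$ for all $j$, and therefore $B_{Re,RWR^{-1}}=-B_{e,W}$ for all $e,W$. The zero set of $B_{e,W}$ is $S\cap(e^\perp\cup\ker W)$, and $\ker W$ has codimension at least two. Hence $Re=\pm e$ for every $e$, that is, $R=\pm I$. But these two maps preserve $B_{e,W}\not\equiv 0$, a contradiction. \qed

\medskip
We turn to isotropic media. From now until the end of the proof of Theorem \ref{main}, $\mathcal O$ is the unit disk, $A=aI$, and $a,n$ are radial. We write $z=x_1+ix_2=e^{t+i\theta}$ and put
$$
\alpha=\partial_t\log a,\qquad \Delta_c=\partial_t^2+\partial_\theta^2,\qquad M=\Delta_c+\alpha\partial_t,\qquad \mathcal D=\partial_t+i\partial_\theta .
$$
Then $K=\partial_\theta$, $L=ae^{-2t}M$ and $\mathcal D=2\bar z\partial_{\bar z}$. The condition of isotropy will lead to a nonlinear system whose linearization is
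\begin{equation}\label{lin}
Mp=2\beta,\qquad \mathcal Df=\beta .
\end{equation}
Here $\beta,p$ are real and $f$ is complex. If real functions $p,q$ satisfy
\begin{equation}\label{pq}
\Delta_cq=\alpha p_t,
\end{equation}
then we obtain a solution of (\ref{lin}) by setting
\begin{equation}\label{par}
\varphi=\tfrac12(p+q),\qquad f=\varphi_t-i\varphi_\theta,\qquad\beta=\Delta_c\varphi .
\end{equation}
We need to cut off solutions of (\ref{lin}) within a thin annulus. The following condition makes this possible.

\begin{assumption}\label{nonres}
On an interval $J=[t_0,t_0+\delta]\subset(-\infty,0)$, $0<\delta\leq1$, the function $\alpha$ has no zeros, and $\mu=\alpha\,(1/\alpha)''$ takes none of the values $j^2$, $j\in\mathbb Z$.
\end{assumption}

\begin{proposition}\label{cut}
Let Assumption \ref{nonres} hold. Let $[s,s+\eta]\subset J$, $s'=s+\eta/4$ and $s''=s+3\eta/4$. Let $w=(p,f)$, where $p$ is a real solution of $Mp=0$ for $s<t<0$, and $f$ is holomorphic for $|z|>e^s$ and vanishes at infinity. Then there is a smooth solution $(\beta^*,w^*)$, $w^*=(p^*,f^*)$, of (\ref{lin}) in $t>s$ which equals $(0,w)$ for $t\leq s'$, vanishes for $t\geq s''$, and satisfies
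\begin{equation}\label{est}
\|(\beta^*,w^*)\|_{C^m(s'\leq t\leq s'')}\leq C_m\,\eta^{-m-8}\,\|w\|_{L^2(s<t<0)},\qquad m\geq0 .
\end{equation}
The constants $C_m$ do not depend on $s$, $\eta$, $w$.
\end{proposition}

\textbf{Proof.} Write $f=\sum_{j\geq1}c_jz^{-j}$ and put $\varphi=-{\rm Re}\sum_{j\geq1}c_jz^{-j}/j$. Then $\varphi$ is harmonic, has zero mean in $\theta$, and $\varphi_t-i\varphi_\theta=f$. Hence $p$ and $q=2\varphi-p$ satisfy (\ref{pq}).

Choose a smooth $\chi(t)$ equal to $1$ for $t\leq s'$ and to $0$ for $t\geq s''$. Choose $\zeta\geq0$ in $C_0^\infty(s',s'')$ with $\int\zeta\,dt=1$. We take them to be rescalings of fixed functions, so that $\|\chi\|_{C^m}\leq C_m\eta^{-m}$ and $\|\zeta\|_{C^m}\leq C_m\eta^{-m-1}$. For a periodic function $g(\theta)$ to be determined, put
$$
q^*=\chi q+\alpha\zeta g,\qquad p^*(t,\theta)=p(s',\theta)+\int_{s'}^{\min(t,s'')}\frac{\Delta_cq^*}{\alpha}(\tau,\theta)\,d\tau .
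$$
These smooth functions satisfy (\ref{pq}) and coincide with $q,p$ for $t\leq s'$. For $t\geq s''$ we have $q^*=0$, and two integrations by parts give
$$
p^*=g''+\mu_0g+\Psi,\qquad \mu_0=\int\zeta\mu\,dt,\qquad \Psi=p(s',\cdot)+\int_{s'}^{s''}\frac{\Delta_c(\chi q)}{\alpha}\,dt .
$$
The number $\mu_0$ belongs to the compact interval $\mu(J)$, which contains no square of an integer. Therefore $g''+\mu_0g=-\Psi$ has a unique $2\pi$-periodic solution. It is real, and $\|g\|_{C^m}\leq C\|\Psi\|_{C^m}$ uniformly in $\mu_0$. With this $g$, the function $p^*$ vanishes for $t\geq s''$. Define $f^*$ and $\beta^*$ from $p^*,q^*$ by (\ref{par}).

It remains to count powers of $\eta$. Normalize $\|w\|_{L^2(s<t<0)}=1$. By interior elliptic estimates, the $C^m$ norms of $p$ and $f$ on $s'\leq t\leq s''$ are $O(\eta^{-m-1})$. The same holds for $\varphi$, which has zero mean, and so for $q$. The $C^m$ norms of $\Psi$ and $g$ are then $O(\eta^{-m-3})$, that of $q^*$ is $O(\eta^{-m-4})$, that of $p^*$ is $O(\eta^{-m-6})$, and those of $f^*$ and $\beta^*$ are $O(\eta^{-m-8})$. \qed

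\begin{theorem}\label{main}
Let $\mathcal O$ be the unit disk, let $a,n\in C^\infty(\overline{\mathcal O})$ be positive radial functions, and let $0<r_0<1$. Every $C^\infty$ neighborhood of $(a,n)$ contains pairs $(a_+,n_+)$ and $(a_-,n_-)$ such that

a) $a_\pm=a$ and $n_\pm=n$ for $|x|\geq r_0$, and $a_+/n_+=a_-/n_-$ in $\mathcal O$;

b) the isotropic media $(a_\pm I,n_\pm)$ are isospectral;

c) these media are not equivalent.
\end{theorem}

\textbf{Proof.} Fix $t_0<\log r_0$. We have $\mu=(2\alpha'^2-\alpha\alpha'')/\alpha^2$. So an arbitrarily small radial change of $a$ near $t=t_0$ achieves $\alpha(t_0)\neq0$ and $\mu(t_0)\notin\{j^2:j\in\mathbb Z\}$. We make this change and keep the notation $a$. Then Assumption \ref{nonres} holds with some $\delta$ such that $t_0+\delta<\log r_0$. All constants below may depend on this fixed $a$.

\textit{Step 1. Reduction to a nonlinear system.} Suppose that $\beta\in C_0^\infty(\mathcal O\setminus\{0\})$ and $p,f\in C_0^\infty(\mathcal O)$ are small in $C^1$, are supported in $|x|<r_0$, and satisfy
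\begin{equation}\label{sys}
(Mp,\ \mathcal Df)=(2\beta,\ \beta)+Q(\beta,w),\qquad w=(p,f),
\end{equation}
where $\beta,p$ are real and
$$
Q(\beta,w)=\big(\beta^2+(2\beta+\beta^2)(p-p_{\theta\theta}),\ -i\beta f_\theta\big).
$$
Put
$$
\sigma=1+\beta,\qquad b=ae^{-2t}(\sigma^2-1),\qquad\psi=1+p,\qquad\Phi(z)=ze^{f(z)} .
$$
The first equation in (\ref{sys}) is exactly (\ref{psi}). So Proposition \ref{pair} gives an isospectral pair. In the coordinates $(t,\theta)$ its matrices are $ah_\pm^2\,{\rm diag}(1,\sigma^2)$.

The map $\Phi$ is a diffeomorphism of $\overline{\mathcal O}$ equal to the identity for $|x|\geq r_0$. The second equation in (\ref{sys}) says that $\Phi_t=-i\sigma\Phi_\theta$. Viewing $\Phi_t$ and $\Phi_\theta$ as vectors in $\mathbb R^2$, we get
$$
\Phi_t\otimes\Phi_t+\sigma^2\,\Phi_\theta\otimes\Phi_\theta=\sigma^2|\Phi_\theta|^2I,\qquad \det(\Phi_t,\Phi_\theta)=\sigma|\Phi_\theta|^2 .
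$$
Hence the images of both media under $\Phi$ are isotropic. They are given by
\begin{equation}\label{iso}
a_\pm=(a\sigma h_\pm^2)\circ\Phi^{-1},\qquad n_\pm=\frac{nh_\pm^2}{\det D\Phi}\circ\Phi^{-1},
\end{equation}
where $D\Phi$ is the Jacobian matrix in the variables $x$. They satisfy a) and b).

Here $1+\kappa b=\sigma^2$ and $\rho\,dx=a\lambda\,dt\,d\theta$, where $\lambda(t)=e^{2t}na^{-3/2}$. Since $p_\theta$ has zero mean in $\theta$, formula (\ref{diff}) shows that c) holds if
\begin{equation}\label{E}
E:=2\iint a\lambda\,(\sigma^{-1/2}-1)\,p_\theta\,dt\,d\theta\neq0 .
\end{equation}
Thus we need arbitrarily small compactly supported solutions of (\ref{sys}) with $E\neq0$.

\textit{Step 2. The first approximation.} We have $\lambda'/\lambda\to2$ as $t\to-\infty$. Fix a bounded open interval $J_0$, with closure to the left of $t_0$, on which $\gamma:=a\lambda'>0$. Let $\mathcal V$ be the infinite-dimensional space of real $u\in C_0^\infty(J_0)$ such that
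$$
\int\alpha u'e^{t}\,dt=\int\alpha u'e^{-t}\,dt=0 .
$$
For $u\in\mathcal V$, the equation $v''-v=\alpha u'$ has a solution in $C_0^\infty(J_0)$. So, for $u_1,u_2\in\mathcal V$, the function
$$
p^0=u_1(t)\cos\theta+u_2(t)\sin\theta
$$
extends by (\ref{pq}), (\ref{par}) to a solution $(\beta^0,w^0)$, $w^0=(p^0,f^0)$, of (\ref{lin}) supported in $t\in J_0$.

Using $2a\beta^0=(ap^0_t)_t+ap^0_{\theta\theta}$ and integrating by parts, we find
\begin{equation}\label{E0}
E^0:=-\iint a\lambda\,\beta^0p^0_\theta\,dt\,d\theta=\frac12\iint\gamma\,p^0_tp^0_\theta\,dt\,d\theta=\pi\int u_2\sqrt\gamma\,(\sqrt\gamma\,u_1)'\,dt .
\end{equation}
If this were zero for all $u_1,u_2\in\mathcal V$, the injective map $u\mapsto\sqrt\gamma\,(\sqrt\gamma\,u)'$ would take $\mathcal V$ into the span of the two functions $(\alpha e^{\pm t})'$ on $J_0$. This is impossible. We fix $u_1,u_2$ with $E^0\neq0$.

\textit{Step 3. Solving for $w$ when $\beta$ is given.} Let $\Omega$ be the annulus $\inf J_0\leq t\leq t_0+\delta$, and let $X=H^2(\mathcal O;\mathbb R)\times H^1(\mathcal O;\mathbb C)$. For $g=(g_1,g_2)\in L^2(\Omega)$, extended by zero and with $g_1$ real, define $\mathcal Rg=(p,f)$ by
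$$
Lp=ae^{-2t}g_1\ \text{ in }\mathcal O,\quad p|_{\partial\mathcal O}=0;\qquad
\partial_{\bar z}f=\frac{g_2}{2\bar z}\ \text{ in }\mathbb C,\quad f(\infty)=0 .
$$
Both problems are uniquely solvable, the second by the Cauchy transform, and $\mathcal R:L^2(\Omega)\to X$ is bounded.

There is $c_0\in(0,1/2)$ such that, for smooth real $\beta$ supported in $\Omega$ with $\|\beta\|_\infty\leq c_0$, the affine map
\begin{equation}\label{fix}
w\mapsto\mathcal R\big((2\beta,\beta)+Q(\beta,w)\big)
\end{equation}
is a contraction of $X$ with constant $1/2$. Its fixed point $w[\beta]$ solves (\ref{sys}) and depends continuously on $\beta$ in the uniform norm. Moreover,
\begin{equation}\label{small}
\|w[\beta]\|_X\leq C\|\beta\|_\infty,\qquad \|w[\beta]-\mathcal R(2\beta,\beta)\|_X\leq C\|\beta\|_\infty^2 .
\end{equation}
For fixed $\beta$, both equations in (\ref{sys}) are linear and elliptic, with principal parts $\partial_t^2+\sigma^2\partial_\theta^2$ and $\partial_t+i\sigma\partial_\theta$. Near the origin they read $Lp=0$ and $\partial_{\bar z}f=0$. So $w[\beta]$ is smooth. It remains to choose $\beta$ so that $w[\beta]$ has compact support.

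\textit{Step 4. The iteration.} Put $\eta_j=2^{-j-1}\delta$ and $t_{j+1}=t_j+\eta_j$, so that $t_j\to t_0+\delta$. We construct functions $\beta_j$ supported in $\Omega\cap\{t<t_j\}$, and write
$$
w_j=w[\beta_j],\qquad e_j=\|w_j\|_{L^2(t_j<t<0)} .
$$
Start with $\beta_0=\varepsilon\beta^0$, $\varepsilon>0$. Since $\mathcal R(2\beta^0,\beta^0)=w^0$ vanishes for $t>t_0$, (\ref{small}) gives $e_0\leq C\varepsilon^2$.

Suppose that $\beta_j$ has been constructed. Apply Proposition \ref{cut} to $w_j$ with $s=t_j$ and $\eta=\eta_j$. Extend the resulting pair $(\beta_j^*,w_j^*)$ by $(0,w_j)$ to $t\leq t_j$, and set
$$
\beta_{j+1}=\beta_j+\beta_j^* .
$$
The function $w_j^*$ equals $w_j$ near the support of $\beta_j$ and vanishes for $t\geq t_{j+1}$. Therefore
$$
w_j^*=\mathcal R\big((2\beta_{j+1},\beta_{j+1})+Q(\beta_j,w_j^*)\big).
$$
The supports of $\beta_j$ and $\beta_j^*$ are disjoint, so
$$
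Q(\beta_{j+1},w_j^*)=Q(\beta_j,w_j^*)+Q(\beta_j^*,w_j^*).
$$
Thus $w_j^*$ is a fixed point of the map (\ref{fix}) for $\beta=\beta_{j+1}$, up to the error $\mathcal RQ(\beta_j^*,w_j^*)$. This error involves $w_j^*$ only on the support of $\beta_j^*$, where (\ref{est}) applies with $m=0$ and $m=2$. Provided that $\|\beta_{j+1}\|_\infty\leq c_0$, we obtain
$$
e_{j+1}\leq C\|w_{j+1}-w_j^*\|_X\leq C\|Q(\beta_j^*,w_j^*)\|_{L^2}\leq C_*2^{18j}e_j^2 ,
$$
where $C_*\geq1$ does not depend on $j$ or $\varepsilon$.

The numbers $d_j=C_*2^{18(j+1)}e_j$ then satisfy $d_{j+1}\leq d_j^2$, so $e_j\leq d_0^{\,2^j}$. Here $d_0\leq C\varepsilon^2\leq1/2$ for small $\varepsilon$. By (\ref{est}),
\begin{equation}\label{sum}
\sum_{l\leq j}\|\beta_l^*\|_{C^m}\leq C_m\sum_{l\geq0}2^{l(m+8)}d_0^{\,2^l}\leq C_m'\varepsilon^2 .
\end{equation}
This estimate uses only $e_0,\dots,e_j$. For $m=0$ and small $\varepsilon$, it verifies the condition $\|\beta_{j+1}\|_\infty\leq c_0$ at each step of the induction.

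\textit{Step 5. Passage to the limit.} By (\ref{sum}), the $\beta_j$ converge to a smooth function $\beta$ supported in $\Omega$, and $\beta=\varepsilon\beta^0+O(\varepsilon^2)$ in every $C^m$. The $w_j$ converge in $X$ to $w=w[\beta]$. Since $e_j\to0$, the function $w$ vanishes for $t\geq t_0+\delta$. By (\ref{small}), $w=\varepsilon w^0+O(\varepsilon^2)$ in $X$. The elliptic equations for $w$ have coefficients bounded in every $C^m$ and right sides of order $\varepsilon$. Interior estimates therefore give $w=O(\varepsilon)$ in every $C^m$.

Step 1 now applies, and the functions (\ref{iso}) tend to $a,n$ in $C^\infty(\overline{\mathcal O})$ as $\varepsilon\to0$. Finally, (\ref{E}) and (\ref{E0}) give $E=\varepsilon^2E^0+O(\varepsilon^3)$, which is not zero for small $\varepsilon$. \qed

\medskip
\textbf{Remark.} If $a\neq1$ and $an\neq1$ on the unit circle, the conditions of \cite{LV} and \cite{NN} hold for both media. Their common spectrum is then discrete and infinite, and the generalized eigenfunctions are complete. So the loss of uniqueness is not caused by a degeneracy of the spectrum.

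\medskip
To state the last result, extend each medium to $\mathbb R^d$ by $A=I$, $n=1$. For $k>0$, the far field operator $F(k)$ takes $g\in L^2(S^{d-1})$ to the far field pattern produced by the incident wave $u_g=\int e^{ikx\cdot\omega}g(\omega)\,d\omega$. The scattering poles are the poles of the meromorphically continued cut-off resolvent of $-n^{-1}\nabla\cdot A\nabla$. The Steklov eigenvalues at the frequency $k$ are the numbers $\Lambda$ for which the second equation in (\ref{eq}) has a nonzero solution with $\nu\cdot A\nabla v=\Lambda v$ on $\partial\mathcal O$.

\begin{corollary}\label{cor}
The two media in each pair constructed in Theorems \ref{axial}, \ref{speed} and \ref{main} have

1) the same transmission eigenvalues after $n_\pm$ is replaced by $cn_\pm$, for any complex $c\neq0$;

2) the same Dirichlet and Neumann eigenvalues, and the same Steklov eigenvalues at every frequency;

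3) the same scattering poles, and unitarily equivalent far field operators for all $k>0$.
\end{corollary}

\textbf{Proof.} The change of variables in Theorem \ref{main} is the identity near the boundary and affects none of these data, so we may omit it. In all three cases there is then a unitary operator $T$ which intertwines the operators $n_\pm^{-1}\nabla\cdot A_\pm\nabla$ and acts as $U$ near $\partial\mathcal O$ (in Theorem \ref{speed}, $T=U$). The intertwining survives division by $c$, which gives 1). The Cauchy data of $Tv$ are obtained from those of $v$ by applying $U$, which gives 2).

Extend $T$ by $U$ outside $\mathcal O$. The extension intertwines the two self-adjoint operators in $\mathbb R^d$ and commutes with radial cut-off functions. So the cut-off resolvents are conjugate and have the same poles. Finally, in a suitable basis of spherical harmonics, $U$ is diagonal with entries of modulus one. Hence it takes $u_g$ to $u_{Ug}$, and it takes an outgoing wave with far field pattern $u^\infty$ to an outgoing wave with pattern $Uu^\infty$. Therefore $F_-(k)U=UF_+(k)$. \qed

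\end{document}
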